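# Universal large-time asymptotics for the critical coagulation–fragmentation Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singular Hamilton–Jacobi equation arising from coagulation–fragmentation with multiplicative coagulation, constant fragmentation and critical mass. Mitake, Tran and Van proved large-time convergence for a class of monotone data $F_0$ for which $F_0(x)/x^{2/3}$ has a limit. We determine the large-time behavior for all Lipschitz sublinear data: the solution follows an explicit time-dependent equilibrium, with an error bound whose constants are absolute. This gives a necessary and sufficient condition for convergence, all ω-limit sets, and a Liouville theorem. For concave data we obtain sharp rates. We deduce that every mass-conserving solution of mass one, rescaled by its second moment, converges in weighted total variation to one universal profile, and that $m_2(t)\sim \frac{243}{32}t^2/F_0(3t/2)^3$.

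## 1. Introduction

### 1.1 Setting

We consider
$$
F_t+H(F_x)+\frac Fx=0\quad(x>0),\qquad 0\le F\le x,\qquad H(p)=\frac{p^2}2-\frac{3p}2. \tag{HJ}
$$
A *solution* is a viscosity solution that is Lipschitz on $[0,\infty)\times I$ for each compact interval $I$ of its time domain. We write $F_0=F(\cdot,0)$. A datum is *admissible* if it is Lipschitz, $0\le F_0\le x$, and $F_0(x)/x\to0$ as $x\to\infty$.

Let $z(y)\in(0,1]$ be the root of $z+yz^3=1$, and let $\bar F(y)=\int_0^y z$. We parametrize the equilibria of (HJ) by
$$
\Phi_\delta(x)=\ell\,\bar F(x/\ell),\quad \ell=(2\delta/3)^3,\qquad \Phi_0=0,\qquad \Phi_\infty(x)=x .
$$
For $0<\delta<\infty$ we have $\Phi_\delta(x)\sim\delta x^{2/3}$ as $x\to\infty$.

Equation (HJ) comes from the coagulation–fragmentation equation with kernels $a(s,r)=sr$ and $b=1$. A *mass-one solution* is a family of measures $\rho_t$ on $(0,\infty)$ such that each $\nu_t=s\rho_t$ is a probability measure and, in time-integrated form,
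$$
\frac d{dt}\int\phi\,d\rho_t=\frac12\iint[\phi(s+r)-\phi(s)-\phi(r)]\,\nu_t(ds)\nu_t(dr)+\int\Big[\frac1s\int_0^s\phi-\frac{\phi(s)}2\Big]\nu_t(ds) \tag{CF}
$$
for all bounded Lipschitz $\phi$ with $\phi(0)=0$. Its Bernstein transform $F(x,t)=\int(1-e^{-sx})\rho_t(ds)$ solves (HJ). This transform is concave and sublinear in $x$, and $|F_x|,|F_t|\le1$. We write $m_k(t)=\int s^k\,d\rho_t$.

### 1.2 Previous results

Tran and Van [TV] proved that each admissible datum gives a unique Lipschitz sublinear solution of (HJ). Hence mass-one solutions of (CF) are unique. Van [V] recently proved that they exist when $m_0(0)$ and $m_2(0)$ are finite.

Degond, Liu and Pego [DLP, §5] showed that $z$ is the Laplace transform of an absolutely continuous probability measure $\nu_*$ on $(0,\infty)$ with mean one. Laurençot [L] used this profile to construct stationary solutions for a class of kernels that includes ours.

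To my knowledge, the best large-time results at critical mass are those of Mitake, Tran and Van [MTV]:

* The sublinear stationary solutions are exactly the $\Phi_\delta$ with $\delta<\infty$.
* If $F_0$ is admissible, $0\le F_0'\le1$, and $F_0(x)/x^{2/3}\to\delta\in[0,\infty]$, then $F(\cdot,t)\to\Phi_\delta$ locally uniformly.
* There is an example in which this ratio oscillates and $F$ does not converge.

These theorems give no rates and do not cover general data. When $\delta=0$ or $\delta=\infty$, they give no asymptotic profile for (CF). Note that $\delta=0$ whenever $m_0(0)<\infty$.

### 1.3 New results

The map $\delta\mapsto\Phi_\delta(x)$ is an increasing homeomorphism from $[0,\infty]$ onto $[0,x]$. We can therefore define $\Delta(x,t)\in[0,\infty]$ by
$$
F(x,t)=\Phi_{\Delta(x,t)}(x).
$$
Throughout, **$T=3t/2$**. Define
$$
M(t)=\min_{\xi\ge0}\Big\{F_0(\xi)+\frac54\,\frac{(\xi-T)^2}{T}\Big\},\qquad D(t)=\frac{M(t)}{T^{2/3}},\qquad \varepsilon(t)=\frac{M(t)}T .
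$$
For admissible data, $\varepsilon(t)\le F_0(T)/T\to0$.

**Theorem 1.** There are absolute constants $c,C>0$ such that every solution of (HJ) satisfies
$$
\Big|\sqrt{\Delta(x,t)}-\sqrt{D(t)}\Big|\le C\,T^{1/6}\Big(\varepsilon(t)+\frac xT\Big)\qquad\text{whenever }\ \varepsilon(t)+\frac xT\le c .
$$

**Corollary 2.** Let $F_0$ be admissible.

(a) $F(\cdot,t)-\Phi_{D(t)}\to0$ locally uniformly. The ω-limit set of $F$ in this topology is exactly
$$
\{\Phi_\delta:\ \liminf_{t\to\infty}D(t)\le\delta\le\limsup_{t\to\infty}D(t)\}.
$$
In particular, $F(x,t)$ converges for one $x>0$, or equivalently for all, if and only if $D(t)$ converges in $[0,\infty]$.

(b) If $F_0$ is nondecreasing, the two endpoints in (a) are the lower and upper limits of $F_0(x)/x^{2/3}$. Thus the sufficient condition of [MTV] is necessary for every such datum.

(c) If $F_0(T)>0$ and $\varepsilon(t)\le c/2$, then with $L=(2D(t)/3)^3$,
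$$
F(Ly,t)/L=\bar F(y)\big(1+O(\sqrt{\varepsilon(t)})\big)\qquad\text{for }0<y\le\varepsilon(t)^{-2}.
$$

**Example.** Part (b) fails without monotonicity. Let $F_0(x)=\operatorname{dist}(x,\{n^q:n=0,1,2,\dots\})$ with $q>1$. For large $t$ the minimum defining $M$ is attained at a nearest zero of $F_0$, so $D(t)=\frac54\big(F_0(T)/T^{5/6}\big)^2$. Hence $F$ converges if and only if $q<6$, while $F_0(x)/x^{2/3}$ converges only for $q<3$. For $q=6$ the ω-limit set is $\{\Phi_\delta:0\le\delta\le45/4\}$.

**Corollary 3 (Liouville theorem).** Every solution of (HJ) on a time interval $(-\infty,t_1)$ equals $\Phi_\delta$ for a constant $\delta\in[0,\infty]$.

Stationary viscosity solutions are automatically Lipschitz, so this contains the classification in [MTV].

**Theorem 4 (sharp rates).** There is an absolute constant $c>0$ with the following property. Let $F_0\not\equiv0$ be admissible and concave, and put $\beta(t)=F_0(T)/T$. Whenever $\beta(t)<c$, the limit
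$$
\frac1{\ell(t)}:=\lim_{x\downarrow0}\frac{2(x-F(x,t))}{x^2}
$$
exists in $(0,\infty)$. Moreover, with an absolute implied constant,
$$
\ell(t)=\frac{32}{243}\,\frac{F_0(3t/2)^3}{t^2}\,\big(1+O(\beta(t))\big), \tag{1}
$$
and
$$
e^{-4x/t}\le\frac{F(x,t)}{\ell(t)\bar F(x/\ell(t))}\le e^{4x/t}\qquad\text{for }0<x<ct. \tag{2}
$$
Suppose in addition that $\xi F_0'(\xi)/F_0(\xi)\to\kappa$ as $\xi\to\infty$ through points of differentiability. Then for each $y>0$, with $z=z(y)$ and $\ell=\ell(t)$,
$$
\frac{F(\ell y,t)}{\ell}=\bar F(y)+\frac\ell t\Big[\Big(\kappa-\frac23\Big)\frac{(1-z)^2(1-z^3)}{z^5}+o(1)\Big]\qquad(t\to\infty). \tag{3}
$$

Both error orders are optimal. For (2), this follows from (3). For (1), take $F_0=\bar F$. Then $\ell\equiv1$, while the main term in (1) equals $(1-z)(1-z/3)^3=1-\frac43\beta+O(\beta^2)$, where $z=z(T)$.

For bounded concave $F_0$ we have $\kappa=0$, so the rescaled solution converges to $\bar F$ at exactly the rate $t^{-3}$.

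**Theorem 5 (universality).** Let $\rho_0$ be any nonnegative measure on $(0,\infty)$ with $m_1(0)=1$. Then (CF) has a unique mass-one solution. Its second moment is finite for large $t$, and
$$
m_2(t)=\frac{243}{32}\,\frac{t^2}{F_0(3t/2)^3}\Big(1+O\Big(\frac{F_0(t)}t\Big)\Big). \tag{4}
$$
If $\tilde\nu_t$ is the image of $\nu_t$ under $s\mapsto s/m_2(t)$, then
$$
\lim_{t\to\infty}\int(1+s^n)\,d|\tilde\nu_t-\nu_*|=0\qquad\text{for every }n\ge0. \tag{5}
$$

No further moment condition or regular variation is assumed. If $N=m_0(0)<\infty$, then (4) gives $m_2(t)\sim243t^2/(32N^3)$.

**Method and credit.** We start from the control formula used in [MTV] and calibrate it by the equilibria, as in the classical theory of fields of extremals and in weak KAM theory. What remains is, to leading order, an explicit quadratic minimization, which produces the constant $5/4$. The use of Bernstein transforms for scaling limits goes back to Menon and Pego [MP]. The preprint [V] is used only for the existence assertion in Theorem 5.

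In Sections 2–5, $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise.

## 2. Equilibria and the control formula

Since $y=z^{-3}-z^{-2}$, differentiation shows that $\bar F(y)=yz(3-z)/2$. Hence $H(\Phi_\delta')+\Phi_\delta/x=0$. Also $z=y^{-1/3}(1-z)^{1/3}$, which gives $y^{-1/3}-y^{-2/3}\le z\le y^{-1/3}$. Therefore, for $\delta<\infty$,
$$
0\le\Phi_\delta'(x)\le\min\{1,\tfrac23\delta x^{-1/3}\},\qquad \delta x^{2/3}-\tfrac43\delta^2x^{1/3}\le\Phi_\delta(x)\le\delta x^{2/3}. \tag{6}
$$
For $0<\delta<\infty$ and $z=z(x/\ell)$,
$$
0<\delta\,\partial_\delta\Phi_\delta=3(\Phi_\delta-x\Phi_\delta')=\tfrac32xz(1-z)\le\Phi_\delta . \tag{7}
$$
In particular $|\log(\Phi_\delta/\Phi_{\delta'})|\le|\log(\delta/\delta')|$. We also have $\Phi_\delta(x)=x-x^2/(2\ell)+O(x^3/\ell^2)$.

The function $F(Tx,Tt')/T$ is again a solution. This scaling sends the point $(x,t)$ to $(x/T,2/3)$. It multiplies $\Delta$ and $D$ by $T^{-1/3}$ and preserves $\varepsilon$ and $\beta$. We may thus **normalize** to $t=2/3$ and $T=1$, in which case $D=\varepsilon$.

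A *path* for $(x,t)$ is a positive function $\gamma\in H^1([0,t])$ with $\gamma(0)=x$. Write $\xi=\gamma(t)$ and
$$
\tau(s)=\int_0^s\frac{d\lambda}{\gamma(\lambda)},\qquad I(s)=\frac12\int_0^se^{-\tau}\Big(\dot\gamma-\frac32\Big)^2,\qquad J(\gamma)=I(t)+e^{-\tau(t)}F_0(\xi).
$$
Given $\delta\in[0,\infty]$, define $\alpha$ by
$$
\dot\gamma=\tfrac32-\Phi_\delta'(\gamma)+\alpha. \tag{8}
$$
The stationary equation gives $\frac d{ds}\big(e^{-\tau}\Phi_\delta(\gamma)\big)=\frac12e^{-\tau}\big[\alpha^2-(\dot\gamma-\frac32)^2\big]$. Thus
$$
I(s)=\Phi_\delta(x)-e^{-\tau(s)}\Phi_\delta(\gamma(s))+\frac12\int_0^se^{-\tau}\alpha^2 . \tag{9}
$$

**Lemma 6.** For every solution and all $x,t>0$, we have $F(x,t)=\min_\gamma J(\gamma)$.

*Proof.* Fix $0<\eta<x/2$. The equation is nonsingular on $[\eta,\infty)$. The classical optimality principle for Lipschitz solutions of convex Hamilton–Jacobi equations [Li, BCD] gives
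$$
F(x,t)=\inf_\gamma\big\{I(s_*)+e^{-\tau(s_*)}F(\gamma(s_*),t-s_*)\big\},
$$
where $s_*$ is the smaller of $t$ and the first time at which $\gamma=\eta$.

Suppose $\gamma$ reaches $\eta$. Up to its first passage through $x/2$, we have $e^{-\tau}\ge e^{-2t/x}$ and $\int(\dot\gamma-\frac12)^2\ge x^2/(4t)$. By (9) with $\delta=\infty$,
$$
I(s_*)\ge x-\eta+d,\qquad d:=\frac{x^2e^{-2t/x}}{8t}.
$$
Take $\eta<d/2$. Such paths then cost at least $F(x,t)+d/2$, whether or not they are stopped. So $F=\inf J$, and minimizing sequences eventually stay above $\eta$.

For these sequences $e^{-\tau}\ge e^{-t/\eta}$, so they are bounded in $H^1$. A subsequence converges uniformly and weakly in $H^1$. Its limit is a minimizer by lower semicontinuity. ∎

Now put
$$
W(s)=\exp\int_s^t\frac{d\lambda}{\gamma(\lambda)}\ \ge1,\qquad E=\frac12\int_0^tW\alpha^2 .
$$
By (9), $J(\gamma)-\Phi_\delta(x)=e^{-\tau(t)}\big[E+F_0(\xi)-\Phi_\delta(\xi)\big]$. Lemma 6 therefore gives two facts.

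* **(U)** If some path satisfies $E+F_0(\xi)\le\Phi_\delta(\xi)$, then $\Delta(x,t)\le\delta$.
* **(L)** If $\delta=\Delta(x,t)$ and $\gamma$ is a minimizer, then $E+F_0(\xi)=\Phi_\delta(\xi)$.

## 3. Proof of Theorem 1

Normalize to $t=2/3$.

### 3.1 Estimates on minimizers

**Lemma 7.** Suppose $x\le1$ and $\delta=\Delta(x,t)\le1$. Let $\gamma$ be a minimizer and put $A=\int_0^t\alpha$. Then
$$
|A|\le2\sqrt\delta,\qquad \tfrac34A^2\le E,\qquad|\xi-1-A|\le C(\delta+x), \tag{10}
$$
and
$$
\sqrt\varepsilon\le\sqrt\delta+C(\delta+x). \tag{11}
$$

*Proof.* Since $W\ge1$, we have $\int_0^s|\alpha|\le\sqrt{2Es}$. In particular $\frac34A^2\le E$.

By (L) and (6), $E\le\delta\xi^{2/3}$. Then (8) gives $\xi\le2+\frac2{\sqrt3}\xi^{1/3}$, so $\xi\le4$ and $E\le3\delta$. Consequently
$$
\int_0^s|\alpha|\le\sqrt{6\delta s}\le2\sqrt\delta .
$$
With $h=x+2\sqrt\delta$, it follows that
$$
\tfrac s2-\sqrt{6\delta s}\le\gamma(s)\le h+\tfrac32s .
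$$
Thus $\gamma(s)\ge s/4$ for $s\ge96\delta$. By (6),
$$
0\le\int_0^t\Phi_\delta'(\gamma)\le96\delta+\frac23\delta\int_0^t(s/4)^{-1/3}ds\le C\delta .
$$
Integrating (8) completes the proof of (10).

The upper bound on $\gamma$ gives $\xi\le1+h$ and
$$
\int_0^t\frac{ds}{W}\le\int_0^{2/3}\Big(\frac{h+3s/2}{1+h}\Big)^{2/3}ds\le\frac25(1+h).
$$
By Cauchy–Schwarz, $\frac54A^2\le(1+h)E$. Together with (L) and (6), this yields
$$
F_0(\xi)+\tfrac54A^2\le(1+h)\,\delta\,\xi^{2/3}\le(1+h)^2\delta .
$$
The definition of $\varepsilon$, the triangle inequality in $\mathbb R^2$, and (10) now give
$$
\sqrt\varepsilon\le\big(F_0(\xi)+\tfrac54(\xi-1)^2\big)^{1/2}\le(1+h)\sqrt\delta+C(\delta+x).
$$
Since $h\sqrt\delta\le x+2\delta$, this proves (11). ∎

### 3.2 Construction of a nearly optimal path

Let $\alpha$ be continuous with $|\alpha|\le1/4$. The solution of (8) with $\gamma(0)=x$ satisfies $\gamma\ge x+s/4$. By (6),
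$$
0\le\int_0^t\Phi_\delta'(\gamma)\le\frac23\delta\int_0^{2/3}(s/4)^{-1/3}ds\le2\delta. \tag{12}
$$

Put
$$
r=\varepsilon+x,\qquad h=\sqrt\varepsilon+13r,\qquad\delta=h^2 .
$$
For $r$ below an absolute constant, $h\le1/20$ and $\delta\le3r$. Let $\xi_*=1+A$ attain the minimum defining $\varepsilon$. Then $F_0(\xi_*)+\frac54A^2=\varepsilon$ and $|A|\le\sqrt\varepsilon$. Define
$$
g(s)=\tfrac52(1-h)^{-5/3}\big(\tfrac32s-h\big)_+^{2/3},\qquad\text{so that}\quad\int_0^tg=1,\quad0\le g\le5 .
$$

For $|B-A|\le7r$, solve (8) with $\alpha=Bg$ and $\gamma(0)=x$. We have $|B|+2\delta\le h$, so $|\alpha|\le1/4$. By (12),
$$
|\gamma(t)-1-B|\le7r,\qquad\gamma(s)\ge\tfrac32s-h .
$$
The endpoint depends continuously on $B$. By the intermediate value theorem we can choose $B$ so that $\gamma(t)=\xi_*$.

Where $g>0$, we have $W(s)\le\big((1-h)/(\frac32s-h)\big)^{2/3}$, and hence $Wg\le\frac5{2(1-h)}$. Therefore $E\le\frac54B^2/(1-h)$, and
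$$
\big(E+F_0(\xi_*)\big)^{1/2}\le(1-h)^{-1/2}(\sqrt\varepsilon+8r).
$$
On the other hand, (6) gives $\Phi_\delta(\xi_*)\ge(1-2h)\delta$. Finally,
$$
\frac{\sqrt\varepsilon+8r}{\sqrt{(1-h)(1-2h)}}\le(1+2h)(\sqrt\varepsilon+8r)\le\sqrt\varepsilon+13r=\sqrt\delta .
$$
So (U) applies, and $\sqrt\Delta\le\sqrt\varepsilon+13r$.

In particular $\Delta\le3r\le1$. Then (11) gives $\sqrt\varepsilon\le\sqrt\Delta+Cr$. Undoing the normalization proves Theorem 1. ∎

## 4. Proofs of the corollaries

**Proof of Corollary 2.** (a) Fix $R$. For large $t$, Theorem 1 gives
$$
\sqrt{\Delta(x,t)}=\sqrt{D(t)}\,\big(1+O(\sqrt{\varepsilon(t)})\big)+O(RT^{-5/6})\qquad(0<x\le R).
$$
Suppose $t_n\to\infty$ and $D(t_n)\to\delta\in[0,\infty]$. Then $\Delta(\cdot,t_n)\to\delta$ uniformly on $(0,R]$. By Dini's theorem, $\delta\mapsto\Phi_\delta$ is continuous from $[0,\infty]$ to $C([0,R])$. Hence $F(\cdot,t_n)\to\Phi_\delta$ uniformly on $[0,R]$.

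Compactness of $[0,\infty]$ gives the first assertion. Since $D$ is continuous, its limit points fill the interval $[\liminf D,\limsup D]$. This gives the ω-limit set. The convergence criterion follows from strict monotonicity of $\Phi_\delta(x)$ in $\delta$.

(b) We have $M(t)\le F_0(T)$. A minimizer $\xi_*$ in the definition of $M(t)$ satisfies $|\xi_*/T-1|\le\sqrt{\varepsilon(t)}\to0$. So, for each $\lambda<1$ and large $t$,
$$
F_0(\lambda T)\le M(t)\le F_0(T).
$$
Divide by $T^{2/3}$, take lower and upper limits, and let $\lambda\uparrow1$.

(c) Here $M(t)>0$, and $x=Ly$ satisfies $x/T=\frac8{27}\varepsilon^3y\le\varepsilon$. Theorem 1 gives $\Delta/D=1+O(\sqrt\varepsilon)$. Now apply (7). ∎

**Proof of Corollary 3.** Fix $t<t_1$, and suppose that $\Delta(x_1,t)<\infty$ for some $x_1>0$. Regard $F(\cdot,t-2T/3)$ as the initial datum, and let $\varepsilon_T$ be the corresponding value of $\varepsilon$. For large $T$, the rescaled form of (11) gives
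$$
\sqrt{\varepsilon_T}\le C\big(T^{-1/6}\sqrt{\Delta(x_1,t)}+x_1/T\big).
$$
Thus $T^{1/3}\varepsilon_T$ is bounded. For any $x_2>0$, Theorem 1 gives
$$
\big|\sqrt{\Delta(x_1,t)}-\sqrt{\Delta(x_2,t)}\big|\le CT^{1/6}\Big(\varepsilon_T+\frac{x_1+x_2}T\Big)\longrightarrow0\qquad(T\to\infty).
$$
So for every $t$ the function $\Delta(\cdot,t)$ is constant, possibly infinite. Each $F(\cdot,t)$ is therefore an equilibrium, and (HJ) gives $F_t=0$ almost everywhere. ∎

## 5. Proof of Theorem 4

The datum $F_0$ is nondecreasing and positive on $(0,\infty)$. We work in the open set $\Omega=\{\beta(t)<c,\ 0<x<ct\}$, with $c$ small.

### Step 1. The size of $\Delta$

We claim that in $\Omega$
$$
\Delta(x,t)=T^{-2/3}F_0(T)\big(1+O(\beta+x/T)\big). \tag{13}
$$
Normalize to $T=1$ and put $r=\beta+x$. Concavity and monotonicity give
$$
|F_0(\xi)-\beta|\le\beta|\xi-1|\qquad(\xi\ge0).
$$

For the upper bound, take $\delta=\beta(1+Kr)$ with $Kr\le1$, and use the path with $\alpha=0$. By (12), $|\xi-1|\le4r$. So $F_0(\xi)\le\beta(1+4r)$ and $\Phi_\delta(\xi)\ge\delta(1-Cr)$, with $C$ independent of $K$. Choose $K$ large and then $c$ small. By (U), $\Delta\le\beta(1+Kr)\le2\beta$.

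For the lower bound, take $\delta=\Delta$ and a minimizer. By (L), $E+\beta-\beta|\xi-1|\le\delta+\delta|\xi-1|$. By (10),
$$
\beta-\delta\le3\beta|A|-\tfrac34A^2+C\beta r\le3\beta^2+C\beta r .
$$
This proves (13).

In particular $0<\Delta<\infty$ in $\Omega$. By (7) and the implicit function theorem, $\Delta$ is locally Lipschitz there and is differentiable wherever $F$ is.

### Step 2. Two derivative identities

Let $(x,t)\in\Omega$ be a point of differentiability of $F$, and let $\gamma$ be a minimizer. Put $w=e^{-\tau(t)}$ and $u=F_0(\xi)/\xi>0$.

The path $\lambda\gamma(\cdot/\lambda)$ gives
$$
F(\lambda x,\lambda t)\le\lambda I(t)+wF_0(\lambda\xi),
$$
with equality at $\lambda=1$. The right side is concave in $\lambda$ and is touched from below by a function differentiable at $\lambda=1$. Hence $p=F_0'(\xi)\in[0,u]$ exists, and
$$
F-xF_x-tF_t=w\,\xi\,(u-p). \tag{14}
$$

Next we show that
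$$
F_t=wq,\qquad q:=-H(p)-u. \tag{15}
$$
Note that $\min_v\{\frac12(v-\frac32)^2+pv\}=-H(p)$, with the minimum at $v=\frac32-p$. Extending $\gamma$ with this velocity for a time $\eta>0$ gives $F(x,t+\eta)\le F(x,t)+\eta wq+o(\eta)$.

Conversely, restrict $\gamma$ to $[0,t-\eta]$. Concavity gives $F_0(\xi)-F_0(\gamma(t-\eta))\ge p\int_{t-\eta}^t\dot\gamma$, and we have $e^{-\tau}\ge w$. Therefore
$$
F(x,t)-F(x,t-\eta)\ge w\int_{t-\eta}^t\Big[\tfrac12\big(\dot\gamma-\tfrac32\big)^2+p\dot\gamma\Big]ds-\eta wu+o(\eta)\ge\eta wq+o(\eta).
$$
This proves (15).

Write $\omega=\sqrt\beta+x/T$. By (10) and (13), $\xi=T(1+O(\omega))$ and $u\le2\beta$. With $k=p/u\in[0,1]$, the identities (14) and (15) become
$$
tF_t=wuT\big(k-\tfrac23+O(\omega)\big),\qquad F-xF_x=wuT\big(\tfrac13+O(\omega)\big).
$$
For small $c$ it follows that $F_x<F/x\le1$ and
$$
\theta:=\frac{tF_t}{F-xF_x}=3\,\frac{\xi F_0'(\xi)}{F_0(\xi)}-2+O(\omega),\qquad|\theta|\le3. \tag{16}
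$$

### Step 3. A gradient bound for $\Delta$

Write $\Phi'=\Phi_\delta'(x)$ and $P=\partial_\delta\Phi_\delta(x)>0$, both evaluated at $\delta=\Delta(x,t)$. Then $F_x=\Phi'+P\Delta_x$. By (7),
$$
F-xF_x=P(\Delta/3-x\Delta_x).
$$
Subtracting the stationary equation from (HJ) gives
$$
F_t=bP\Delta_x,\qquad b=\tfrac12(3-F_x-\Phi')\ge\tfrac12 .
$$
Insert these two identities in (16). For $c\le1/12$ we obtain
$$
\partial_x\log\Delta=\frac{\theta}{3(tb+\theta x)},\qquad|\partial_x\log\Delta|\le\frac4t\qquad\text{a.e. in }\Omega. \tag{17}
$$

By Fubini's theorem and continuity, $\log\Delta(\cdot,t)$ is $4/t$-Lipschitz on every time slice of $\Omega$. So $\delta(t):=\Delta(0+,t)$ exists, is continuous in $t$, and satisfies $|\log(\Delta(x,t)/\delta(t))|\le4x/t$.

The expansion of $\Phi_\delta$ at $0$ shows that the limit defining $\ell(t)$ exists and that $\ell(t)=(2\delta(t)/3)^3$. Now (1) follows from (13), and (2) follows from (7).

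### Step 4. The correction term

By (1), $\ell/t=O(\beta^3)\to0$. Fix $y>0$. As $t\to\infty$, uniformly over points of differentiability with $0<x\le\ell y$, we have
$$
\theta\to3\kappa-2,\qquad\Phi'=z(x/\ell)+o(1),\qquad|F_x-\Phi'|\le4x/t\to0 .
$$
The last bound uses $P\Delta\le x$. So (17) gives
$$
t\,\partial_x\log\Delta=\frac{\kappa-2/3}{3/2-z(x/\ell)}+o(1).
$$
Integrate in $x$, using $dy=-(3-2z)z^{-4}dz$. We obtain, first for almost every $t$ and then for every $t$ by continuity,
$$
\log\frac{\Delta(\ell y,t)}{\delta(t)}=\frac\ell t\Big[\frac23\Big(\kappa-\frac23\Big)(z^{-3}-1)+o(1)\Big].
$$
By (7), $\delta\,\partial_\delta\Phi_\delta(x)=\frac32\ell(1-z)^2z^{-2}$ at $x=\ell y$ and $\delta=\delta(t)$. The mean value theorem gives (3). ∎

## 6. Proof of Theorem 5

### Step 1. Existence

Uniqueness is proved in [TV]. Let $\nu_0^n$ be the normalized restriction of $\nu_0$ to $[1/n,n]$. By [V], these data have mass-one solutions $\nu^n_t$.

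The transforms $F^n$ are 1-Lipschitz in each variable. By stability of viscosity solutions, a subsequence converges locally uniformly to a solution $F$ with datum $F_0$. Each $F(\cdot,t)$ is a Bernstein function, being a pointwise limit of such functions. It is sublinear because $|F-F_0|\le t$.

Fix $t>0$. Since $F_0(T)>0$, we have $\varepsilon(t)>0$. By (11), $\liminf_{x\downarrow0}\Delta(x,t)>0$, and therefore $F_x(0+,t)=1$.

By concavity, the Laplace transforms $F_x^n(\cdot,t)$ of $\nu_t^n$ converge to $F_x(\cdot,t)$. This limit tends to $1$ at $0$ and to $0$ at $\infty$. So $\nu^n_t$ converges weakly to a probability measure $\nu_t$ on $(0,\infty)$. Written in terms of $\nu$, all integrands in (CF) are bounded and continuous. Thus (CF) passes to the limit.

### Step 2. The second moment and weak convergence

By monotone convergence, $2(x-F(x,t))/x^2\uparrow m_2(t)$ as $x\downarrow0$. Thus, for large $t$,
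$$
\sigma(t):=m_2(t)=\int s\,d\nu_t=1/\ell(t),
$$
and (4) follows from (1). From (4) and the concavity of $F_0$ we get, as $t\to\infty$,
$$
t\sigma(t)\to\infty,\qquad\sigma(t')\asymp\sigma(t)\ \text{ for }t'\in[t/2,t],\qquad\frac{\sigma(t')}{\sigma(t)}\to1\ \text{ if }\frac{t'}t\to1. \tag{18}
$$
By (2), $F(\ell y,t)/\ell\to\bar F(y)$. By concavity, $F_x(\ell y,t)\to z(y)$. The left side is the Laplace transform of $\tilde\nu_t$, so $\tilde\nu_t\to\nu_*$ weakly.

Take $\phi=s\psi$ in (CF), with $\psi\in C_c^1(0,\infty)$. This gives
$$
\partial_t\nu=(s\nu)*\nu-\tfrac32s\nu+\mathcal K\nu,\qquad\mathcal K\nu(ds):=s\Big(\int_{(s,\infty)}r^{-1}\nu(dr)\Big)ds. \tag{19}
$$
The three terms on the right have total variations $\sigma$, $3\sigma/2$ and $\sigma/2$, which are locally bounded for large $t$. So the time-integrated form of (19) is an identity between finite measures. It can be tested against any bounded Borel function.

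The measure $\nu_*$ is a stationary solution of (19). Indeed, for $\nu=\nu_*$ the Laplace transform of the right side is $-\frac d{dy}\big(H(z)+\bar F/y\big)=0$.

### Step 3. Moment bounds

Let $\mu_k(t)=\int s^kd\nu_t$. We claim that $\mu_k(t)\le C_k\sigma(t)^k$ for large $t$. This holds for $k=1$. We assume it for an integer $k$ and prove it for $n=2k$, which suffices by Hölder's inequality. Constants in this step may depend on $k$.

Let $\psi(s)=(s\wedge R)^n$ and $Y=\int\psi\,d\nu_t$. By (19),
$$
Y'=\iint s\,[\psi(s+r)-\psi(s)]\,\nu_t(ds)\nu_t(dr)-\frac n{2(n+2)}\,Q,\qquad Q:=\int\frac{(s\wedge R)^{n+2}}s\,d\nu_t .
$$
The first integrand vanishes for $s\ge R$. For $s<R$ it is at most $C\,(r\psi(s)+s\psi(r))$. So the first term is at most $C\sigma Y$. Hölder's inequality gives $Y\le Q^{k/(k+1)}\mu_k^{1/(k+1)}$.

Fix a large $t$ and write $\sigma=\sigma(t)$. By (18) and the induction hypothesis,
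$$
Y'\le C\sigma Y-c\,\sigma^{-1}Y^{1+1/k}\qquad\text{on }[t/2,t].
$$
Then $Z=Y^{-1/k}$ satisfies $Z'\ge-C\sigma Z+c/\sigma$, with new constants. Since $t\sigma\to\infty$, this gives $Z(t)\ge c'\sigma^{-2}$. So $Y(t)\le C\sigma^{2k}$, uniformly in $R$. Letting $R\to\infty$ proves the claim.

### Step 4. Total variation

Write $\|\cdot\|$ for the total variation norm. Let $t_j\to\infty$, put $\sigma_j=\sigma(t_j)$, and fix $L>0$. For $u\in[-L,0]$, let $\nu^j_u$ be the image of $\nu_{t_j+u/\sigma_j}$ under $s\mapsto s/\sigma_j$.

These measures solve (19) in the time variable $u$. By Step 2 and (18), $\nu_u^j\to\nu_*$ weakly for each $u$, and their means tend to $1$ uniformly in $u$. The difference $\eta_u=\nu^j_u-\nu_*$ satisfies
$$
\partial_u\eta+\tfrac32s\eta=(s\eta)*\nu^j+S,\qquad S:=(s\nu_*)*\eta+\mathcal K\eta. \tag{20}
$$

We claim that $\|S_u\|\to0$ for each $u$.

* If $f\ge0$ is continuous with compact support, then $f*\nu_u^j\to f*\nu_*$ pointwise, and these functions have equal integrals. By Scheffé's lemma they converge in $L^1$. Approximating the density of $s\nu_*$ in $L^1$ by such $f$ gives $\|(s\nu_*)*\eta_u\|\to0$.
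* The densities of $\mathcal K\nu_u^j$ converge pointwise to that of $\mathcal K\nu_*$, because $\nu_*$ has no atoms. Their masses also converge. Scheffé's lemma gives $\|\mathcal K\eta_u\|\to0$.

The norms $\|S_u\|$ are uniformly bounded, so $\omega_j:=\int_{-L}^0\|S_u\|\,du\to0$.

Let $G$ be the right side of the equation in (20). Duhamel's formula gives, for $u\ge a$,
$$
|\eta_u|\le e^{-3s(u-a)/2}|\eta_a|+\int_a^ue^{-3s(u-v)/2}|G_v|\,dv .
$$
Using the identity $e^{-3s(b-v)/2}+\int_v^b\frac32se^{-3s(u-v)/2}du=1$, we get
$$
\|\eta_b\|+\frac32\int_a^b\|s\eta_u\|\,du\le\|\eta_a\|+\int_a^b\|G_u\|\,du .
$$
Since $\|G_u\|\le\|s\eta_u\|+\|S_u\|$, it follows that
$$
\|\eta_b\|+\frac12\int_a^b\|s\eta_u\|\,du\le\|\eta_a\|+\omega_j\qquad(-L\le a\le b\le0).
$$
In particular $\int_{-L}^0\|s\eta_u\|\,du\le4+2\omega_j$. Also, for every $u\in[-L,0]$ and $r>0$,
$$
\|\eta_0\|\le\|\eta_u\|+\omega_j\le r^{-1}\|s\eta_u\|+\nu_u^j((0,r])+\nu_*((0,r])+\omega_j .
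$$
Average over $u$ and let $j\to\infty$:
$$
\limsup_{j\to\infty}\|\tilde\nu_{t_j}-\nu_*\|\le\frac4{rL}+2\nu_*((0,r]).
$$
Letting $L\to\infty$ and then $r\to0$ shows that $\|\tilde\nu_t-\nu_*\|\to0$.

By Step 3, each moment of $\tilde\nu_t$ is bounded for large $t$. By Fatou's lemma, each moment of $\nu_*$ is finite. The Cauchy–Schwarz inequality then gives
$$
\int s^n\,d|\tilde\nu_t-\nu_*|\le\|\tilde\nu_t-\nu_*\|^{1/2}\Big(\int s^{2n}\,d(\tilde\nu_t+\nu_*)\Big)^{1/2}\longrightarrow0 .
$$
This proves (5). ∎
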